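# Hydrodynamic correlations in shear flow: three different long-time tails at arbitrary shear rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity autocorrelation function of a tagged particle in a steadily sheared isothermal fluid is calculated from the linearized compressible fluctuating Navier–Stokes equations. The shear rate is arbitrary, the equal-time correlations are those of the steady state, the viscosities may depend on density, and sound and vortex modes remain coupled. Earlier theories predict a decay as $t^{-5/2}$ in all directions. We prove that, in the same mode-coupling description of the particle, the decay is $t^{-1/2}$ along the flow, $t^{-5/2}$ along the gradient, and $t^{-9/4}$ along the vorticity. All three amplitudes are given as explicit integrals. The first tail is not integrable, and the last is proportional to the square root of the speed of sound.

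## I. Introduction

In a three-dimensional fluid at rest, the velocity autocorrelation of a particle decays as $t^{-3/2}$ because of slowly diffusing vortex modes [1,2]. A steady shear flow has two competing effects on these modes. It stretches them, which speeds up their decay. It also drives their equal-time correlations far above the thermal value [3]. Such nonequilibrium correlations have been measured in multiparticle collision dynamics (MPC) simulations [4] and in direct simulations of two-dimensional fluctuating hydrodynamics [5].

In existing theories of the tail, the first effect wins. Otsuki and Hayakawa predicted $t^{-5/2}$ for all three components in a thermostatted fluid. They did so first without mode mixing [6], and then from fluctuating hydrodynamics with perturbative eigenmodes and an infrared cutoff [7]. Faster decays have been predicted for inelastic fluids [8].

Varghese, Huang, Winkler, and Gompper [9] derived the anisotropic time correlations of an isothermal fluid and confirmed them by MPC simulations. They assume $\dot\gamma\lesssim\nu k^2$, where $\dot\gamma$ is the shear rate and $\nu$ the kinematic viscosity, and they use equilibrium equal-time correlations. They identify the random stress and the density dependence of the viscosity as the ingredients needed at higher rates. Since the tail at time $t$ comes from modes with $\nu k^2\sim1/t$, their condition fails at every shear rate once $t\gg1/\dot\gamma$.

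In this paper, we include both ingredients and remove the restriction. With $\Theta=k_BT/\rho_0$ and the isothermal speed of sound $c_T$, we find for the flow ($x$), gradient ($y$), and vorticity ($z$) directions

$$
C_x\simeq A_x\frac{\Theta\,\dot\gamma}{\nu^{3/2}\,t^{1/2}},\qquad
C_y\simeq A_y\frac{\Theta}{\dot\gamma\,\nu^{3/2}\,t^{5/2}},\qquad
C_z\simeq A_z\frac{\Theta\,c_T^{1/2}}{\dot\gamma\,\nu^{7/4}\,t^{9/4}}. \tag{1}
$$

The underlying mechanisms are known in hydrodynamic stability theory. One is the lift-up of streamwise velocity [10], including its amplification of random forcing [11]. The other is the generation of sound by sheared vortices [12]. Bounds for the deterministic compressible problem with periodic streamwise direction were obtained in Refs. [13,14]. To our knowledge, the exponents $1/2$ and $9/4$ for the velocity autocorrelation, and the proof of Eq. (1), are new.

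Section II sets up the theory and states the result. Section III derives the three tails, and Sec. IV discusses their scope. The supporting estimates are proved in the Appendices.

## II. Theory

### A. Linearized Navier–Stokes equations under shear

We consider an unbounded isothermal fluid obeying

$$
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho\mathbf u)&=0,\\
\rho(\partial_t+\mathbf u\cdot\nabla)u_\alpha&=-c_T^2\partial_\alpha\rho+\partial_\beta\big(\eta_1\partial_\beta u_\alpha+\eta_2\partial_\alpha u_\beta+\eta_3\delta_{\alpha\beta}\nabla\cdot\mathbf u\big)+f_\alpha ,
\end{aligned}\tag{2}
$$

where $\mathbf f$ is the thermal random force and $\eta_j=\eta_j(\rho)$. This form covers Newtonian fluids and the MPC fluid of Ref. [9]. We linearize about the density $\rho_0$ and the flow $\dot\gamma y\hat{\mathbf x}$, and define

$$
\nu=\frac{\eta_1}{\rho_0},\qquad \tilde\nu=\frac{\eta_1+\eta_2+\eta_3}{\rho_0},\qquad \beta_j=\frac{\dot\gamma}{c_T^2}\frac{d\eta_j}{d\rho},\qquad \beta=\beta_1+\beta_2 .
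$$

We assume only $\dot\gamma>0$ and $\tilde\nu\ge\nu>0$. In the derivations we set $\dot\gamma=c_T=1$ and measure covariances in units of $\Theta$.

By the symmetry $\mathbf k\to-\mathbf k$, it suffices to treat $p\equiv k_x>0$. We choose the time origin of each advected Fourier mode so that $\mathbf k(s)=(p,-ps,k_z)$. Let $\mathbf u$ now denote the velocity fluctuation, and put $r=i\,\delta\tilde\rho/\rho_0$ and $d=\mathbf k\cdot\mathbf u$. Then

$$
\dot r=-d,\qquad
\dot{\mathbf u}=(\mathbf k-\beta_1k_y\hat{\mathbf x}-\beta_2p\,\hat{\mathbf y})r-u_y\hat{\mathbf x}-\nu k^2\mathbf u-(\tilde\nu-\nu)\mathbf k\,d+\boldsymbol\xi. \tag{3}
$$

The white noise $\boldsymbol\xi$ has intensity $\Xi_{\alpha\beta}=2[\nu k^2\delta_{\alpha\beta}+(\tilde\nu-\nu)k_\alpha k_\beta]$. All coefficients are real, so covariances can be computed with real noise.

Following Squire [15], we rotate the velocity in the $xz$ plane. With $\kappa=(p^2+k_z^2)^{1/2}$, $\sigma=p/\kappa$, and $\sigma_z=k_z/\kappa$, let

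$$
v=\sigma u_x+\sigma_zu_z,\qquad w=\sigma_zu_x-\sigma u_z,\qquad a=d/k,\qquad \omega=\kappa u_y-k_yv .
$$

Apart from noise, Eq. (3) gives

$$
\begin{aligned}
\dot a&=kr+2ga-2p\kappa\omega/k^3-\beta pk_yr/k,\qquad g=\tfrac12(\dot k/k-\tilde\nu k^2),\\
\dot\omega&=\sigma d+\sigma(\beta_1k_y^2-\beta_2\kappa^2)r-\nu k^2\omega,\\
\dot w&=-\sigma_z(u_y+\beta_1k_yr)-\nu k^2w .
\end{aligned}\tag{4}
$$

The velocity is recovered from

$$
u_y=\frac{k_ya}{k}+\frac{\kappa\omega}{k^2},\qquad v=\frac{\kappa a}{k}-\frac{k_y\omega}{k^2},\qquad u_x=\sigma v+\sigma_zw. \tag{5}
$$

### B. Hydrodynamic correlation functions

Let $G(s,s')$ be the propagator of Eq. (3) for $Z=(r,\mathbf u)$. The steady-state correlations are

$$
\langle Z(s+t)Z(s)^{\mathsf T}\rangle=\int_{-\infty}^{s}ds'\;G(s+t,s')\,\Xi(s')\,G(s,s')^{\mathsf T}. \tag{6}
$$

We control this expression by two lemmas, both proved in Appendix A. The notation $X\lesssim X'$ means $X\le CX'$, with $C$ independent of $\mathbf k$ and $t$. The small constant $c>0$ may decrease from line to line, and $\|X\|=\langle|X|^2\rangle^{1/2}$.

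Fix a small $\epsilon>0$ and then a small $p_0>0$. We call $\{p<p_0,\ k\le\epsilon\}$ the *long-wave region*.

**Lemma 1.** If $\mathbf k$ stays outside the long-wave region during $[s',s]$, then $|G(s,s')|\lesssim e^{-c(s-s')}$.

A mode spends only a finite time in that region, so Eq. (6) converges for every $p>0$.

Inside the region there are two characteristic wave numbers. Viscosity and shear balance at $\ell=p^{1/3}$. Sound and vortex modes couple strongly in the *layer* $k<\sqrt p$. We define

$$
K=k+\ell,\qquad \Lambda=\max(k,\sqrt p),\qquad \lambda=\max(\kappa,\sqrt p),\qquad \lambda_s=\min_{s'\le s}\Lambda(s'). \tag{7}
$$

Thus $\lambda_s=\Lambda(s)$ for $s\le0$ and $\lambda_s=\lambda$ for $s\ge0$. The damping factor $\Phi(s,s')=\exp(-c\int_{s'}^sK^2)$ has four elementary properties.

- (a) $\exp(-c\int_{s'}^sk^2)\lesssim\Phi$, because $k\ge K/2$ except on an interval where $\int K^2\le8$.
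- (b) $[K(s)/K(s')]^n\Phi\lesssim\Phi$ for any fixed real $n$, because $K^3\ge p$ and $|K^3(s)-K^3(s')|\le3p\int K^2$.
- (c) $\int K^2\Phi\,ds'\lesssim1$.
- (d) $\int_{-\infty}^s\Lambda^{-n}ds'\lesssim\lambda_s^{1-n}/p$ for $n>1$.

As the vortex amplitude we use the potential vorticity with a viscous correction, an idea taken from Ref. [13]:

$$
q=\omega+\sigma r-\sigma\nu_*d,\qquad \nu_*=\nu+(\beta_1k_y^2-\beta_2\kappa^2)/\Lambda^2. \tag{8}
$$

The sound amplitude is $N=|r+ia|$ outside the layer and $N=|(r,u_y,\kappa v/\sqrt p)|$ inside it. We normalize these as $Q=|q|/K$ and $B=(K/\Lambda)^{1/2}N$. The conversion of vortices into sound is bounded by

$$
\zeta(s)=\frac{p\kappa}{K^3}\Big(1+\frac{\ell}{\lambda_s}\Big)^{9/2}\le\zeta_*\equiv\kappa\Big(1+\frac\ell\lambda\Big)^{9/2}. \tag{9}
$$

Note that $\zeta_*\lesssim p^{-1/4}$ and $\sigma\zeta_*\lesssim p^{1/4}$. By (b), $\zeta(s')\Phi\lesssim\zeta(s)\Phi$.

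**Lemma 2.** In the long-wave region, noise-free solutions satisfy

$$
\begin{gathered}
Q\lesssim(Q'+\sigma B')\Phi,\qquad B\lesssim(B'+\zeta Q')\Phi,\\
\big|q-q'e^{-\nu\int_{s'}^sk^2}\big|\lesssim K(\sigma B'+p^{1/4}Q')\Phi,
\end{gathered}\tag{10}
$$

where primes denote values at $s'\le s$.

The noise has three independent polarizations, each of intensity $O(k^2)$.

- One acts on $w$ alone.
- The longitudinal one (L) drives $a$. A unit impulse produces $Q\lesssim\sigma$ and $kB\lesssim K$.
- The remaining transverse one (T) drives $\omega$. A unit impulse produces $q=k$, with $N=0$ outside the layer and $N\lesssim\kappa/k$ inside. Hence $kB\lesssim K\zeta$.

Let $q^0$ be the stationary solution of $\dot q^0=-\nu k^2q^0+\xi_\omega$, where $\xi_\omega$ has intensity $2\nu k^4$. Squaring Eq. (10) and integrating over $s'$ with (c) gives

$$
\begin{gathered}
\|q^0\|\lesssim K,\qquad \|q^{\rm T}-q^0\|\lesssim p^{1/4}K,\qquad \|q^{\rm L}\|\lesssim\sigma K,\\
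\|N^{\rm L}\|\lesssim(\Lambda/K)^{1/2},\qquad \|N^{\rm T}\|\lesssim(\Lambda/K)^{1/2}\zeta .
\end{gathered}\tag{11}
$$

The state with which a mode enters the long-wave region has bounded variance by Lemma 1. It acts as one more impulse. By (b), its damping factor is $O(K^n)$ for every $n$, so it affects no power of $t$ below, and we omit it.

### C. Velocity correlations in real space

As in Refs. [2,7,9], the particle has the local fluid velocity, and its position is averaged independently with a diffusion coefficient $D>0$. The autocorrelation of its velocity relative to the mean flow is then

$$
C_\alpha(t)=\int\frac{d^3k}{(2\pi)^3}\,P\,\langle u_\alpha(s+t)u_\alpha(s)\rangle,\qquad P=\exp\Big(-D\int_s^{s+t}k^2\Big). \tag{12}
$$

Here $\alpha$ is not summed, and $d^3k=p\,dp\,dk_z\,ds$ for $p>0$.

To state the amplitudes, let $\mathbf h\in\mathbb R^3$ and define

$$
h(\tau)^2=(h_2-h_1\tau)^2+h_3^2,\qquad I(\tau_1,\tau_2)=\int_{\tau_1}^{\tau_2}\frac{|h_3|}{h(\tau)^2}\,d\tau,
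$$

$$
\mathcal M=\frac{2h(-\tau)^4}{(2\pi)^3}\exp\Big[-2\int_{-\tau}^0h^2-\Big(1+\frac D\nu\Big)\int_0^1h^2\Big].
$$

**Theorem.** For all $\dot\gamma,c_T,D>0$, $\tilde\nu\ge\nu>0$, and real $\beta_1,\beta_2$, the ratio of the two sides of each relation in Eq. (1) tends to one as $t\to\infty$. The amplitudes are finite and positive, and they depend only on $D/\nu$:

$$
A_x=\int d^3h\int_0^\infty d\tau\,\mathcal M\,I(-\tau,0)I(-\tau,1),\qquad
A_y=\int d^3h\int_0^\infty d\tau\,\frac{\mathcal M\,h_3^2}{h(0)^2h(1)^2}, \tag{13}
$$

$$
A_z=\frac{3^{7/4}\,\Gamma(\frac53)\Gamma(\frac{13}{12})}{2^{8/3}\pi^3}\int_0^\infty F(m)^2dm\int_0^\infty\frac{d\tau}{\big[(1+\frac D\nu)(1+\tau)^3+(1-\frac D\nu)\tau^3\big]^{13/12}}, \tag{14}
$$

where

$$
F(m)=\frac{4\pi^2m^2\,e^{-\pi m^2/4}}{(1+m^4)\,\big|\Gamma(\frac14+\frac{im^2}{4})\big|^2}. \tag{15}
$$

## III. Long-time behavior of velocity correlations

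A subscript $+$ denotes a value at time $s+t$. Since $\int_s^{s+t}k^2$ is a positive quadratic form in $\mathbf k$,

$$
P\le\exp[-c(tk^2+tk_+^2+t^3p^2)]. \tag{16}
$$

The natural variables are therefore $\mathbf h=\sqrt{\nu t}\,(tp,k_y,k_z)$.

The bounds below are locally square integrable in $\mathbf k$. They also give $\|Z\|\lesssim1$ when a mode leaves the long-wave region, so Lemma 1 yields $\|Z\|\lesssim1+k$ outside it. By Eq. (16), modes outside that region at time $s$ or $s+t$ contribute $O(e^{-ct})$, and we discard them.

### A. Flow direction

The variable $W=w-\sigma_zk_yr/\Lambda^2$ removes the leading acoustic forcing from $w$. Equations (4), (5), and (8) give

$$
\dot W+\nu k^2W=-\sigma_z\kappa q/\Lambda^2+O(K^3N/\Lambda^2)+\xi_w .
$$

This also holds in the layer, where $\kappa|q|/\Lambda^2\lesssim N$. We compare $W$ with the stationary solution of

$$
\dot w^0+\nu k^2w^0=-\kappa q^0/\Lambda^2 .
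$$

Duhamel's formula, Minkowski's inequality, and (a)–(d) give

$$
\|w^0\|\lesssim K^{-2}\int\Phi\,\kappa K^3\Lambda^{-2}ds'\lesssim K^{-2}.
$$

In the same way, the $O$ term contributes at most

$$
K^{-2}(1+\zeta)\int\Phi\,K^{9/2}\Lambda^{-3/2}ds'\lesssim K^{-2}(1+\zeta)\big[(p/\lambda)^{1/2}+K\big].
$$

This expression also bounds $\|N\|/\Lambda$, and hence $\|w-W\|$. The noise $\xi_w$ contributes $O(1)$. For the term $\sigma v$ in $u_x$ we use $|v|\lesssim(N+|q|)/\Lambda$ and $K/\Lambda\lesssim K^{-2}$. Finally, Eq. (9) gives $K\zeta\lesssim p^{1/12}$ and $(p/\lambda)^{1/2}\zeta\lesssim p^{1/2}+p^2/\lambda^4$. Altogether,

$$
\|u_x-w^0\|+\|w-\sigma_zw^0\|\lesssim K^{-2}\big(\sigma+p^{1/12}+K+p^2/\lambda^4\big). \tag{17}
$$

The bracket is bounded, and it tends to zero as $t\to\infty$ at fixed $\mathbf h$ with $h_3\neq0$. The majorant $K^{-2}K_+^{-2}\le(K^{-4}+K_+^{-4})/2$ is integrable against Eq. (16) in the scaled variables, because $\int dk_ydk_z\,K^{-4}\lesssim p^{-2/3}$. By dominated convergence, $u_x$ may be replaced by

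$$
w^0(s)=-\int_{-\infty}^sds'\,\xi_\omega(s')\,e^{-\nu\int_{s'}^sk^2}\int_{s'}^s\frac{\kappa}{\Lambda^2}.
$$

Inserting this in Eq. (12), with $s-s'=t\tau$, gives $C_x\simeq A_x\nu^{-3/2}t^{-1/2}$.

The exponent has a simple interpretation. A fluctuation of $u_y$ builds up $u_x$ during its whole lifetime, which multiplies the variance by $(\dot\gamma t)^2$. In the transverse eigenvectors of Refs. [3,7,9], this effect is contained in the coefficient $M\propto1/k_x$, which is of order $\dot\gamma t$ on the modes that form the tail.

### B. Vorticity direction

Let $U=u_z-k_zd/\Lambda^2$. Outside the layer, Eq. (3) gives exactly

$$
\dot U+\nu k^2U=\frac{2pk_z\kappa}{k^4}\,\omega+\frac{\beta pk_yk_z}{k^2}\,r+\xi_U, \tag{18}
$$

where $\xi_U$ has intensity $O(k^2)$. Inside the layer the drift on the right is $O(\kappa N)$. In both cases it is bounded by a constant times

$$
p\kappa^2|q|/\Lambda^4+p^2\kappa N/\Lambda^4+p\kappa N/\Lambda .
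$$

After integration against $\Phi$, these three terms contribute at most

$$
\kappa^2(\ell\lambda^{-3}+\lambda^{-2}),\qquad \frac{\kappa(1+\zeta_*)}{\sqrt{\lambda(\lambda+\ell)}},\qquad \kappa(1+\zeta_*).
$$

The second expression also bounds $\|u_z-U\|$. Therefore

$$
\|u_z\|\lesssim1+\ell/\lambda. \tag{19}
$$

Put $m=k_z/\sqrt p$. By Eqs. (16) and (19), modes with $|m|>m_0$ contribute $O(t^{-5/2}+t^{-9/4}/m_0)$. For $|m|\le m_0$, Eq. (19) permits dominated convergence. It thus suffices to find the limit of $u_z$ as $p\to0$ at fixed $m>0$ and fixed $\ell^2s\ne0$. Negative $m$ follows by symmetry.

We measure time by $\tau=\sqrt p\,s$ and the fields in units of $\ell/\sqrt p$. On an interval $|\tau|\le R$, the viscous terms, the $\beta_j$ terms, and the noise vanish in the limit. Equation (3) becomes

$$
\partial_\tau r=-mv+\tau u_y,\quad \partial_\tau v=mr-u_y/m,\quad \partial_\tau u_y=-\tau r,\quad \partial_\tau u_z=mr. \tag{20}
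$$

This system conserves $\hat q=mu_y+\tau v+r/m$. By Eq. (11), $\hat q=q^0(0)/\ell+o(1)$, and $\|N\|=O(R^{-4})+o(1)$ at $\tau=-R$.

Appendix B constructs a solution of Eq. (20) with $\hat q=1$ and $N=O(\tau^{-2})$ as $\tau\to-\infty$. The total change of $u_z$ along it is $F(m)$. This is also the change of $U$, since $u_z-U=O(|\tau|^{-1/2})$ at both ends.

The actual solution differs from $\hat q$ times this one by a solution with zero vortex amplitude. By Lemma 2, the difference has $N=O(R^{-5/2}(1+|\tau|)^{1/2})$, so it changes $U$ by $O(R^{-5/2})$. The times $|\tau|>R$ contribute $O(R^{-5/2})+o(1)$ to $U$, by the same three integrals as above. At the observation time $s$, the difference $u_z-U$ is $o(1)$.

Letting $p\to0$ and then $R\to\infty$, we obtain in mean square

$$
u_z(s)=\mathbf 1_{s>0}\,F(m)\,\frac{q^0(0)}{\sqrt p}\,e^{-\nu p^2s^3/3}+o(\ell/\sqrt p). \tag{21}
$$

The variance of the vortex amplitude is

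$$
\langle q^0(0)^2\rangle\simeq\int_0^\infty2\nu p^4s^4e^{-2\nu p^2s^3/3}ds=\Gamma(\tfrac53)\Big(\frac{3p}{2\nu}\Big)^{2/3}.
$$

Equation (12) then gives

$$
C_z\simeq\frac{4\Gamma(\frac53)}{(2\pi)^3}\Big(\frac{3}{2\nu}\Big)^{2/3}\int_0^\infty F^2dm\int_0^\infty ds\int_0^\infty dp\;p^{7/6}\,e^{-p^2[(\nu+D)(s+t)^3+(\nu-D)s^3]/3}.
$$

The $p$ integral yields $C_z\simeq A_z\nu^{-7/4}t^{-9/4}$ with Eq. (14).

For large $m$, $F(m)\simeq\pi/m$, which is the incompressible response. Its square is not integrable at $m=0$. Compressibility cuts it off at $k_z\sim(\dot\gamma k_x/c_T)^{1/2}$, and this produces the exponent $9/4$.

### C. Gradient direction

The parts $u_y^{\rm L}$ and $u_y^{\rm T}$ are independent, so their correlations add.

**Longitudinal noise.** Equations (5) and (11) give $\|u_y^{\rm L}\|\lesssim1$. At fixed $\mathbf h$ with $h_3\ne0$, the remainder in Eq. (A3) below contributes $O(t^{-1/2})$, and

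$$
u_y^{\rm L}(s)=\frac{k_y}{k}\int_{-\infty}^sds'\,\xi_a(s')\,e^{\int_{s'}^sg}\cos\Big(\int_{s'}^sk\Big)+o(1).
$$

Its correlation consists of two oscillating terms, with phases $\int_s^{s+t}k$ and $\int_{s'}^sk+\int_{s'}^{s+t}k$. Their scaled amplitudes converge in $L^1(d^3h\,d\tau)$, where $\tau=(s-s')/t$. Up to $o(1)$, each phase is $\sqrt t$ times a positive function that is homogeneous of degree one in $\mathbf h$. The Riemann–Lebesgue lemma in the variable $|\mathbf h|$ shows that this part is $o(t^{-5/2})$.

**Transverse noise.** We drop the superscript T. Outside the layer, Eqs. (5) and (8) read

$$
u_y=\kappa q/k^2+k_ya/k-(p/k^2)(r-\nu_*ka).
$$

Expressing $r$ and $a$ through the sound variable $Y$ of Eq. (A2) splits this into $u_V=b_0q$ and $u_S=\operatorname{Re}(b_1Y)$. Here $b_0=(\kappa/k^2)[1+O(p/k^2)]$ and $b_1=O(1)$. Inside the layer we set $u_V=0$ and $u_S=u_y$. Equation (11) gives

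$$
\|u_V\|\lesssim\frac{\kappa K}{\Lambda^2},\qquad \|u_S\|\lesssim\Big(\frac\Lambda K\Big)^{1/2}\zeta,\qquad \|u_S\|\lesssim\frac{p\kappa K}{\Lambda^4}\ \text{ if } s\le0. \tag{22}
$$

The correlation $\langle u_{V+}u_V\rangle$ has the majorant $KK_+/(kk_+)$, which is integrable against Eq. (16) in the scaled variables. By dominated convergence, $u_V$ may be replaced by $\kappa q^0/k^2$. This gives $A_y\nu^{-3/2}t^{-5/2}$.

For $s\le0$, the term $\langle u_{V+}u_S\rangle$ has the same majorant and tends to zero pointwise. Appendix C shows that all remaining terms containing $u_S$ are $o(t^{-5/2})$. Restoring units completes the proof of the theorem. ∎

## IV. Summary and conclusions

We have determined the long-time velocity autocorrelation of a tagged particle in a sheared isothermal fluid at arbitrary shear rate. The $t^{-5/2}$ law survives only in the gradient direction. The streamwise tail, and with it the trace $C_x+C_y+C_z$, decays as $t^{-1/2}$. Shear therefore slows the decay relative to equilibrium, and the Green–Kubo integral of $C_x$ diverges as $t^{1/2}$. The leading amplitudes do not depend on the longitudinal viscosity or on the density dependence of the viscosities.

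The theorem concerns Eqs. (3) and (12), that is, linearized hydrodynamics with an independently diffusing particle in an infinite system. It does not treat nonlinear fluctuations or the instability of shear flow at large Reynolds number, and no simulations are reported here.

The scales in the derivation suggest where to look for the new tails, although we have not proved bounds on the crossovers. A periodic box should satisfy $L_x\gg\dot\gamma t\sqrt{\nu t}$ and $L_y,L_z\gg\sqrt{\nu t}$, with $\dot\gamma t\gg1$. The $t^{-9/4}$ law also needs $t\gg\nu/c_T^2$, $t\gg(c_T^2/\nu\dot\gamma^4)^{1/3}$, and $L_z\gg(c_Tt)^{1/2}(\nu t)^{1/4}$. The low speed of sound of an MPC fluid makes it a natural candidate for such a test.

## Appendix A: Bounds on the propagator

**Proof of Lemma 1.** We use an energy with a density–velocity cross term, as in Ref. [16]:

$$
\mathcal E=r^2+u_y^2+u_z^2+\theta u_x^2-\frac{2\delta\,rd}{1+k^2}.
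$$

For $k\ge\epsilon$ and $p\le\epsilon'k$, Eq. (3) gives

$$
\begin{aligned}
\tfrac12\dot{\mathcal E}={}&-\nu k^2(u_y^2+u_z^2+\theta u_x^2)-(\tilde\nu-\nu)d^2-\theta u_x(u_y+\beta_1k_yr)\\
&+\delta\,\frac{d^2-k^2r^2+\tilde\nu k^2rd}{1+k^2}+O(\epsilon')(r^2+k^2|\mathbf u|^2).
\end{aligned}
$$

The $\delta$ term is at most $-c\delta r^2+C\delta d^2$, and $d^2\le2k^2(u_y^2+u_z^2)+2\epsilon'^2k^2|\mathbf u|^2$. The mixed $\theta$ term is at most $\frac12\nu k^2\theta u_x^2+C\theta(u_y^2+r^2)$. Choose $\delta$ small, then $\theta$, then $\epsilon'$. Then $\mathcal E$ is comparable to $|Z|^2$ and $\dot{\mathcal E}\le-c\mathcal E$.

For $p<p_0\le\epsilon\epsilon'$, this covers all $k\ge\epsilon$. For $p\ge p_0$, it covers all times except an interval of length at most $2\max(\epsilon/p_0,1/\epsilon')$. On that interval we use $d|Z|^2/ds\le C|Z|^2$, which holds for every $\mathbf k$ because viscosity absorbs the $\beta_j$ terms. ∎

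**Proof of Lemma 2.** Differentiating Eq. (8) gives $\dot q=-\nu k^2q+R_q$, with

$$
R_q=\sigma\big[(\nu_*-\nu)(\Lambda^2-k^2)r+\nu_*(\tilde\nu-\nu)k^2d-\dot\nu_*d+\nu_*p(2u_y+\beta k_yr)\big].
$$

We have $|\dot\nu_*|\lesssim p/\Lambda$, $|d|\lesssim\Lambda N$, and $|u_y|\lesssim N+\kappa|q|/\Lambda^2$. Hence

$$
|R_q|\lesssim\sigma K^3N+p^2|q|/\Lambda^2. \tag{A1}
$$

*Outside the layer.* Let $\varrho=K^3/\Lambda$, which is comparable to $p/k+k^2$. Then $|g|\lesssim\varrho\lesssim k$. By Eq. (4), $Y_0=r+ia$ obeys

$$
\dot Y_0=ikY_0+g(Y_0-\bar Y_0)-2ip\kappa q/k^3+O(\varrho^2N/k).
$$

The couplings to $\bar Y_0$ and $q$ are removed by

$$
Y=Y_0+\frac{ig}{2k}\bar Y_0-\frac{2p\kappa}{k^4}q. \tag{A2}
$$

For $\tilde\nu\epsilon\le1$ we have $|g|/2k\le1/2$, so $|Y|$ and $N$ are comparable up to $O(p\kappa|q|/k^4)$. Differentiating the coefficients in Eq. (A2) costs a factor $O(p/k)$. Together with Eq. (A1), this gives

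$$
\dot Y=(ik+g)Y+R_Y,\qquad |R_Y|\lesssim\varrho^2N/k+\varrho\,p\kappa|q|/k^4. \tag{A3}
$$

Here $\varrho^2/k\lesssim p^2/k^3+k^3$. The first part has a bounded time integral by (d). The second is absorbed by the damping when $\epsilon$ is small. Gronwall's inequality shows that $Y/\sqrt k$ is propagated with a factor $O(\Phi)$ and is driven by a source $O(p\kappa K^3\Lambda^{-11/2}|q|)$.

*Inside the layer.* By Eq. (3), the vector $(r,u_y,\kappa v/\sqrt p)$ obeys a closed linear system with coefficients $O(\sqrt p)$. The passage lasts at most $2/\sqrt p$, so $N$ changes by a bounded factor. By Eq. (5), the two definitions of $N$ satisfy $N_{\rm in}\lesssim N_{\rm out}+p\kappa|q|/\Lambda^4$ on entry and $N_{\rm out}\lesssim N_{\rm in}$ on exit.

*Closing the estimates.* Fix the rate in $\Phi$ strictly below the rates obtained above. Let $Q_*$ and $B_*$ be the suprema of $Q/\Phi$ and $B/\Phi$ on $[s',s]$. By (b), the source contributes to $B(s)/\Phi$ at most

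$$
Q_*\frac{p\kappa}{K(s)^3}\int\Phi\,\frac{K^{15/2}}{\Lambda^{11/2}}\,ds_1\lesssim Q_*\frac{p\kappa}{K(s)^3}\Big[\Big(\frac{\ell}{\lambda_s}\Big)^{9/2}+1\Big]\lesssim\zeta Q_* .
$$

The terms $p\kappa|q|/\Lambda^4$ at the endpoints and at the layer obey the same bound, because $K/\Lambda\le1+\ell/\lambda_s$. Thus $B\lesssim(B'+\zeta Q_*)\Phi$. Equation (A1), with (b)–(d), gives

$$
\big|q-q'e^{-\nu\int k^2}\big|\lesssim K(\sigma B_*+\sqrt p\,Q_*)\Phi .
$$

Since $\sigma\zeta_*\lesssim p^{1/4}$, we obtain $Q_*\lesssim Q'+\sigma B'+p^{1/4}Q_*$. For small $p_0$ the last term is absorbed on the left, and Eq. (10) follows. ∎

## Appendix B: Passage of a vortex through $k_y=0$

For $\hat q=1$, Eq. (20) reduces to the forced oscillator familiar from Ref. [12]:

$$
\partial_\tau^2v+(m^2+\tau^2)v=\tau,\qquad r=\frac{m\,\partial_\tau v+(1-\tau v)/m}{m^2+m^{-2}}. \tag{B1}
$$

Let $f(\Omega)$ be a multiple of the parabolic cylinder function $\mathsf D_\mu(\sqrt2e^{i\pi/4}\Omega)$ with $\mu=-\frac12+\frac i2m^2$. It satisfies $f''+(\Omega^2-m^2)f=0$ and decays as a Gaussian on the ray $\mathcal C$ with $\arg\Omega=-\pi/4$. Normalize it by $f'(0)=iJ$ with $J$ real, and set

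$$
v(\tau)=\frac1\pi\operatorname{Re}\int_{\mathcal C}f(\Omega)e^{i\Omega\tau}d\Omega .
$$

Two integrations by parts give $(\partial_\tau^2+m^2+\tau^2)v=-\tau\operatorname{Im}f(0)/\pi$. So Eq. (B1) holds if $J\operatorname{Re}[f(0)/f'(0)]=-\pi$.

The standard value [17]

$$
\frac{\mathsf D_\mu'(0)}{\mathsf D_\mu(0)}=-\sqrt2\,\frac{\Gamma(\frac12-\frac\mu2)}{\Gamma(-\frac\mu2)}
$$

and the reflection formula give

$$
\operatorname{Re}\frac{f(0)}{f'(0)}=-\frac{e^{\pi m^2/4}}{4\pi}\Big|\Gamma\Big(\frac14+\frac{im^2}4\Big)\Big|^2,
\qquad
J=\frac{4\pi^2e^{-\pi m^2/4}}{|\Gamma(\frac14+\frac{im^2}4)|^2}.
$$

As $\tau\to-\infty$, Watson's lemma gives the differentiable expansion $v=\tau^{-1}-m^2\tau^{-3}+\dots$. Hence $N=O(\tau^{-2})$, as required. As $\tau\to+\infty$, Lemma 2 gives $N=O(\tau^{1/2})$ and therefore $v\to0$.

One integration by parts shows that

$$
\int_{-R}^R(1-\tau v)\,d\tau=-\frac2\pi\operatorname{Re}\Big[i\int_{\mathcal C}f'(\Omega)\frac{\sin\Omega R}{\Omega}\,d\Omega\Big].
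$$

We rotate $\mathcal C$ to the positive real axis, where $f'(\Omega)/\Omega$ behaves as $\Omega^{-1/2+im^2/2}e^{-i\Omega^2/2}$ at infinity. The stationary point $\Omega=R$ contributes $O(R^{-1/2})$. By Dirichlet's formula the integral tends to $\pi f'(0)/2$, so the right-hand side tends to $J$. The total change of $u_z$ is therefore

$$
m\int r\,d\tau=\frac{m^2J}{1+m^4}=F(m).
$$

## Appendix C: Sound generated by vortices

Let $\mathcal R$ be the set of $(p,k_z)$ with $\lambda\le pt/2$.

**Outside $\mathcal R$.** Define $[X]^2=\int d^3k\,e^{-c(tk^2+t^3p^2)}\|X\|^2$. By Eq. (16) and the Cauchy–Schwarz inequality, a correlation of $X_1$ and $X_2$ contributes at most $[X_1][X_2]$. Equation (22) gives $[u_V]^2\lesssim t^{-5/2}\ln t$. It also gives

$$
\int_{\lambda>pt/2}dk_y\,dk_z\,\|u_S\|^2\lesssim\ell\min\{1,(pt^2)^{-3}\}+\ell^4,
$$

where the two terms come from $\kappa\le\ell$ and $\kappa\ge\ell$. Hence $[u_S\mathbf 1_{\mathcal R^c}]^2\lesssim t^{-8/3}$, and all terms containing $u_S$ are $o(t^{-5/2})$ outside $\mathcal R$.

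**Inside $\mathcal R$.** We suppress powers of $1+t^3p^2+tk^2$, which $P$ absorbs. Then $\lambda\le pt\lesssim\ell$, and $K_+$ is comparable to $K$. Define

$$
\zeta_0=\ell^{9/2}\lambda^{-7/2},\qquad \bar\zeta=\zeta_0(\ell/K)^3,\qquad n_S=(\Lambda/K)^{1/2}\bar\zeta,\qquad n_V=\lambda K/\Lambda^2 .
$$

The norms of $u_S$ and $Y$ are $O(n_S)$, and $\|u_V\|\lesssim n_V$. For $s\le0$, and in the layer, the norms of $u_S$ and $Y$ are also $O(n_V)$.

We show that the $k_y$ integral of every remaining term is

$$
O\big(\zeta_0\lambda\ell/(pt)\big). \tag{C1}
$$

This suffices, because $\int\zeta_0\lambda\,dk_z\lesssim p^{3/4}$ and $t^{-1}\int p^{1/12}e^{-ct^3p^2}dp\lesssim t^{-21/8}$.

First consider $\langle u_{S+}u_y\rangle$ for $s\le-t/4$, and $\langle u_{V+}u_S\rangle$ for $s\ge0$. In each, one factor is $O(\bar\zeta)$. The other is $O(\lambda\ell/k_y^2+\lambda/|k_y|)$, evaluated at a point with $|k_y|\ge pt/4$. Direct integration gives Eq. (C1).

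It remains to treat $\langle u_{S+}u_y\rangle$ for $s\ge-t/4$. There the later time lies outside the layer. Write $u_y(s)$ as a sum of terms $bX$, with $X=q$, $Y$, or $\bar Y$ outside the layer and $X=u_y$ inside. Let $\bar b=\kappa/k^2$ for $X=q$, and $\bar b=1$ otherwise. The function $H(s)=\langle Y_+X\rangle$ satisfies

$$
\dot H=(i\Delta+\gamma)H+\mathcal S,\qquad \Delta\in\{k_+,\,k_++k,\,k_+-k\},
$$

where $\gamma-g_+$ equals $-\nu k^2$ for $X=q$, $g$ for $X=Y,\bar Y$, and $0$ in the layer. In all cases

$$
\Delta\ge k_+-k=\frac{p^2t(2s+t)}{k_++k}\ge\frac{pt}{4}\gtrsim\max(\lambda,\varrho).
$$

Each of the first two derivatives of $\Delta$, $\gamma$, $P$, and the coefficients $b$ costs a factor $O(\varrho)$, and $|\gamma|\lesssim\varrho$.

The source $\mathcal S$ has three parts.

1. The remainders $R_Y$ at either time and $R_q$ at time $s$. These are bounded by Eqs. (A1) and (A3), using $k_+\ge k$ and $pn_V/\Lambda^2\lesssim\bar\zeta$.
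2. In the layer, the drift of $u_y$, which has norm $O(\sqrt p\,N)$ and is thus $O(\varrho n_V)$.
3. The noise at time $s$. It equals $2\nu k^2$ times the product of the responses of $Y_+$ and $X$ to a unit transverse impulse. By Lemma 2, these satisfy $k|Y_+|\lesssim K\bar\zeta$ and $k\bar b|X|\lesssim\kappa$, and $K\kappa\le\varrho n_V$.

Together they give

$$
\bar b\,|\mathcal S|+\bar b\,\varrho^2|H|/\Delta\lesssim\bar\zeta\,\varrho\,(n_V+\varrho\,n_S/\lambda). \tag{C2}
$$

We now integrate by parts twice. Put $\phi=Pb_{1+}b$, $\psi_1=\phi/(i\Delta)$, and $\psi_2=-(\partial_s+\gamma)\psi_1/(i\Delta)$. With $\psi=\psi_1+\psi_2$,

$$
\phi H=\partial_s(\psi H)-\psi\mathcal S-H(\partial_s+\gamma)\psi_2 .
$$

We have $|\psi|\lesssim P\bar b/\Delta$ and $|(\partial_s+\gamma)\psi_2|\lesssim P\bar b\varrho^2/\Delta^2$. By Eq. (C2), the last two terms contribute to $\int p\,ds\,\phi H$ at most

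$$
\frac1t\int ds\,\bar\zeta\varrho\Big(n_V+\frac{\varrho n_S}{\lambda}\Big)\lesssim\frac{\zeta_0}{t}\Big(\frac\ell\lambda+\frac{\zeta_0\,p}{\lambda^{3/2}\ell^{1/2}}\Big)\lesssim\frac{\zeta_0\ell}{t\lambda}.
$$

The boundary terms at $s=-t/4$ and at the edges of the layer obey the same bound, because $\bar b\|X\|\lesssim n_V\lesssim\ell/\lambda$ there. The boundary term at $k_+=\epsilon$ is exponentially small. Since $\lambda^2\ge p$, Eq. (C1) follows. ∎
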